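\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Rough singular integrals on function spaces]{The sharp quadratic bound for rough singular integrals on Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homogeneous singular integral $T_\Omega$ with bounded angular part satisfies $\int|T_\Omega f||g|\le c_d\|\Omega\|_{L^\infty}\int Mf\,Mg$, and that the same holds for its maximal truncation. Its norm on any Banach function space $X$ is therefore controlled by $\|M\|_{X\to X}\|M\|_{X'\to X'}$. For $X=L^2(w)$ this gives the quadratic $A_2$ bound of Hyt\"onen, Roncal and Tapiola. The exponent two is known not to be optimal for weights, but we prove that it is optimal for general spaces. The proof uses only the size and the Fourier decay of the kernel. A refinement yields two-weight $A_p$--$A_\infty$ estimates of weak and strong type, which improve the known bounds for every $p\ne2$.
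\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about quantitative bounds for rough singular integrals, on weighted Lebesgue spaces and beyond. We first fix the definitions needed to describe what is known.

Let $d\ge2$, let $\Omega\in L^\infty(\Sp^{d-1})$ have mean zero, and write $x'=x/|x|$. We consider
\[
T_\Omega f(x)=\operatorname{p.v.}\int\frac{\Omega(y')}{|y|^d}f(x-y)\,dy,\qquad
T_{\Omega,\sharp}f(x)=\sup_{r>0}\Big|\int_{|y|>r}\frac{\Omega(y')}{|y|^d}f(x-y)\,dy\Big|.
\]
Let $M$ be the Hardy--Littlewood maximal operator over cubes and $\ave{f}_Q=\fint_Qf$. For weights $w,\sigma$ and $1<p<\infty$, put
\[
[w,\sigma]_{A_p}=\sup_Q\ave{w}_Q\ave{\sigma}_Q^{p-1},\qquad
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(1_Qw),
\]
and $[w]_{A_p}=[w,w^{1-p'}]_{A_p}$. We abbreviate $a=[w]_{A_\infty}$ and $b=[\sigma]_{A_\infty}$.

For $\sigma=w^{1-p'}$, Hyt\"onen, Roncal and Tapiola \cite{HRT} proved that
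\begin{equation}\label{eq:HRT}
\|T_\Omega\|_{L^p(w)\to L^p(w)}\le c_{d,p}\|\Omega\|_{L^\infty}[w]_{A_p}^{1/p}\big(a^{1/p'}+b^{1/p}\big)\max\{a,b\}.
\end{equation}
In particular, the norm on $L^2(w)$ is at most quadratic in $[w]_{A_2}$. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} found a sparse domination which implies
\begin{equation}\label{eq:CCDO}
|\ave{T_\Omega f,g}|\le c_d\,r'\|\Omega\|_{L^\infty}\int Mf\,(M|g|^r)^{1/r},\qquad 1<r<\infty,
\end{equation}
and Wu \cite{Wu} extended it to $T_{\Omega,\sharp}$. Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} used that domination to replace $\max\{a,b\}$ by $\min\{a,b\}$ in \eqref{eq:HRT}. Recently, Honz\'ik and Lerner \cite{HL} proved the bound $[w]_{A_2}^{3/2}$ on $L^2(w)$, for $T_{\Omega,\sharp}$ as well, and this power is optimal by an example of Honz\'ik. They also showed that the factor $r'$ cannot be lowered in the sparse domination.

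Our first result is that in \eqref{eq:CCDO} one may nevertheless take $r=1$, with no loss at all.

\begin{theorem}\label{thm:MM}
For every $f\in L^q(\R^d)$, $1\le q<\infty$, and every measurable $g$,
\[
\int T_{\Omega,\sharp}f\,|g|\le c_d\|\Omega\|_{L^\infty}\int Mf\,Mg.
\]
\end{theorem}

For Calder\'on--Zygmund operators this type of inequality goes back to Lerner \cite{Ler}, and it is immediate from sparse domination with two $L^1$ averages. For $T_\Omega$ that domination is false \cite{HL}. We in fact prove Theorem \ref{thm:MM} for all kernels with the standard size and some Fourier decay (Theorem \ref{thm:general}). This includes kernels with a rough bounded radial factor.

Let $X$ be a Banach function space on $\R^d$ with the Fatou property, so that $\|h\|_X=\sup_{\|g\|_{X'}\le1}\int|hg|$, where $X'$ is the associate space. Since $|T_\Omega f|\le T_{\Omega,\sharp}f$, Theorem \ref{thm:MM} gives the following at once.

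\begin{corollary}\label{cor:X}
For $f\in X\cap L^2$, and with either $T=T_\Omega$ or $T=T_{\Omega,\sharp}$,
\begin{align*}
\|Tf\|_X&\le c_d\|\Omega\|_{L^\infty}\|M\|_{X'\to X'}\|Mf\|_X\\
&\le c_d\|\Omega\|_{L^\infty}\|M\|_{X'\to X'}\|M\|_{X\to X}\|f\|_X .
\end{align*}
\end{corollary}

By Buckley's bound for $M$, the case $X=L^2(w)$ is the quadratic estimate of \cite{HRT}. The first inequality also gives a Coifman--Fefferman estimate on $L^p(w)$ that is linear in $[w]_{A_p}$, to be compared with the factor $[w]_{A_\infty}^2$ in \cite{LPRR}.

Suppose that $M$ has norm at most $N$ on both $X$ and $X'$. Rubio de Francia extrapolation, from either \eqref{eq:CCDO} or \cite{HL}, bounds $\|T_\Omega\|_{X\to X}$ by a multiple of $N^3$, and we know of no better earlier bound. Corollary \ref{cor:X} gives $N^2$, and this is the exact order.

\begin{theorem}\label{thm:sharp}
For each $d\ge2$ there is a bounded $\Omega$ of mean zero such that, for every large integer $N$, some Banach function space $X$ satisfies
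\[
\|M\|_{X\to X}+\|M\|_{X'\to X'}\le c_dN,\qquad \|T_\Omega\|_{X\to X}\ge c_d^{-1}N^2.
\]
\end{theorem}

On weighted Lebesgue spaces, a refinement of the argument improves \eqref{eq:HRT} directly. With $m=\min\{a,b\}$, define
\[
\Gamma_p(a,b)=\max_{1\le S\le m}S\min\{1,b/S^2\}^{1/p'}=
\begin{cases}\min\{a,b^{1/2}\},&p>2,\\ m\min\{1,b/m^2\}^{1/p'},&p<2.\end{cases}
\]
Note that $m^{1/p}\le\Gamma_p(a,b)\le m$.

\begin{theorem}\label{thm:weights}
Let $1<p<\infty$, $p\ne2$, let $w,\sigma\in A_\infty$, and put $C=c_{d,p}\|\Omega\|_{L^\infty}[w,\sigma]_{A_p}^{1/p}$. For bounded, compactly supported $f$,
\begin{align*}
\|T_\Omega f\|_{L^{p,\infty}(w)}&\le C\,a^{1/p'}\Gamma_p(a,b)\,\|f\|_{L^p(\sigma^{1-p})},\\
\|T_\Omega f\|_{L^{p}(w)}&\le C\big(a^{1/p'}\Gamma_p(a,b)+b^{1/p}\Gamma_{p'}(b,a)\big)\|f\|_{L^p(\sigma^{1-p})}.
\end{align*}
\end{theorem}

In the one-weight case, $a\le c_d[w]_{A_p}$ and $b\le c_d[w]_{A_p}^{1/(p-1)}$. For $1<p<2$ we thus get the weak-type bound $[w]_{A_p}^{\min\{2,3/p\}}$. This improves on \cite{LPRR}, and on extrapolation from \cite{HL}, when $3/2<p<2$. For $p>2$, the exponent $\min\{3/2,p'\}$ available from those papers becomes $1+\frac1{2(p-1)}$ in both weak and strong type, and the strong type for $p<2$ follows by duality. We do not prove that Theorem \ref{thm:weights} is optimal.

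The comparison of stopping steps with dyadic generations, used throughout, was introduced for this problem in \cite{HL}, and \eqref{eq:countY} below is a version of the count made there. What we add is a splitting according to whether stopping steps occur \emph{fast} below a given cube. The slow parts are handled by $L^2$ smoothing, and the fast parts by a rising sun argument.

\subsection*{Notation}
We write $\ave{f,g}=\int fg$ and $u(E)=\int_Eu$. Constants in $\lesssim$ depend only on $d$ and on the exponents involved. For dyadic cubes $R\subset Q$, we put $[Q:R]=\log_2(\ell(Q)/\ell(R))$ and denote by $\Delta_R$ the martingale difference on $R$. A dyadic family is \emph{sparse} if the members strictly inside any member $F$ cover at most half of $F$. We write $\mathcal A_{\Fs}f=\sum_{F\in\Fs}\ave{|f|}_F1_F$.

\section{Dyadic pieces of a rough operator}\label{sec:dyadic}

Call a sequence of kernels $(K_k)_{k\in\Z}$ \emph{admissible} with exponent $\alpha\in(0,1]$ if
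\[
\supp K_k\subset\{|x|\le2^{k-3}\},\quad |K_k|\le2^{-kd},\quad \int K_k=0,\quad|\widehat K_k(\xi)|\le|2^k\xi|^{-\alpha}.
\]
Set $T^*f=\sup_{k_0}|\sum_{k>k_0}K_k*f|$.

\begin{theorem}\label{thm:general}
For admissible kernels, and $f,g$ as in Theorem \ref{thm:MM},
\[
\int T^*f\,|g|\le c_{d,\alpha}\int Mf\,Mg.
\]
\end{theorem}

Choose a smooth radial $\chi$, supported in $\{1/32\le|x|\le1/8\}$, with $\sum_k\chi(2^{-k}x)=1$, and let
\begin{equation}\label{eq:Kk}
K_k(x)=\Omega(x')|x|^{-d}\chi(2^{-k}x).
\end{equation}
Radial integration by parts gives
\[
|\widehat K_0(\xi)|\lesssim\|\Omega\|_{L^\infty}\int_{\Sp^{d-1}}(1+|\xi\cdot\theta|)^{-2}d\theta\lesssim\|\Omega\|_{L^\infty}|\xi|^{-1}.
\]
After division by $c_d\|\Omega\|_{L^\infty}$, these kernels are admissible with $\alpha=1$. Also $T_{\Omega,\sharp}f\le T^*f+c_d\|\Omega\|_{L^\infty}Mf$, so Theorem \ref{thm:general} implies Theorem \ref{thm:MM}. By \cite{DR}, the dyadic pieces of $h(|x|)\Omega(x')|x|^{-d}$, with $h\in L^\infty$, are admissible up to a constant as well.

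By truncation and Fatou's lemma, we may assume that $f,g$ are bounded with compact support and that only the scales $|k|\le n$ are present. All bounds will be independent of $n$. For \eqref{eq:Kk}, the truncated sums converge to $T_\Omega f$ in $L^2$.

Fix $\phi\in C_c^\infty((\frac14,\frac34)^d)$ with $\int\phi=1$. For $Q=x_Q+2^k[0,1)^d$, let $\phi_Q(x)=\phi(2^{-k}(x-x_Q))$ and
\[
T_Qf=K_k*\big(\phi_Q(f-\ave{f\phi_Q}_Q)\big),
\]
with $T_Q=0$ if $|k|>n$. Translate the standard dyadic grid by a uniformly distributed $z\in[0,2^n)^d$. Then
\begin{equation}\label{eq:average}
K_k*f=K_k*\varphi_k*f+\mathbb E_z\sum_{\ell(Q)=2^k}T_Qf,\qquad |k|\le n,
\end{equation}
where $\varphi_k=2^{-kd}\varphi(2^{-k}\cdot)$ and $\varphi(x)=\int\phi(x+y)\phi(y)\,dy$.

The kernels $K_k*\varphi_k$ have mean zero and are smooth bumps at scale $2^k$. Their sum is therefore a Calder\'on--Zygmund operator with dimensional constants. By the pointwise domination theorem of \cite{HRT}, its maximal truncation at $f$ is bounded by a multiple of a sum of $3^d$ sparse operators $\mathcal A_{\Fs}f$. The maximal partial sum exceeds this truncation by at most $c_dMf$. Since $\int\mathcal A_{\Fs}f\,|g|\le2\int Mf\,Mg$, only the $T_Q$ remain to be estimated, and we fix the grid.

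\begin{lemma}\label{lem:TQ}
The kernel of $T_Q$ is supported in $Q\times Q$ and bounded by $c_d/|Q|$, and $T_Q1=T_Q^t1=0$. If $h$ or $h'$ has mean zero on every dyadic $R\subset Q$ with $[Q:R]=j$, then
\[
|\ave{T_Qh,h'}|\lesssim2^{-\alpha j}\|h\|_{L^2(Q)}\|h'\|_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
The first claims follow from the definition. Let $H$ be $T_Qh$ or $T_Q^th$. Plancherel's theorem and the smoothness of $\phi_Q$ give $\|H(\cdot+z)-H\|_2\lesssim(2^{-k}|z|)^\alpha\|h\|_{L^2(Q)}$ for $|z|\lesssim2^k$. So $H$ is within $c_d2^{-\alpha j}\|h\|_{L^2(Q)}$, in $L^2$, of its conditional expectation on the cubes of side $2^{k-j}$.
\end{proof}

\section{Domination by two maximal functions}\label{sec:MM}

\subsection{Stopping cubes}
Let $u\ge|f|$ and $v\ge|g|$ be locally integrable. Start from the cubes of side $2^n$ that meet $\supp f$. The \emph{children} of a selected cube $F$ are the maximal dyadic $L\subset F$ with
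\[
\ave{u}_L>4\ave{u}_F\quad\text{or}\quad\ave{v}_L>4\ave{v}_F.
\]
Iteration produces a sparse family $\Ss$. Let $\Cs(F)$ consist of the dyadic subcubes of $F$ that lie in no child of $F$. From now on, all cubes are dyadic subcubes of the starting cubes. For $R\subset F$, put
\[
\gamma_F(R)=\#\{P\in\Ss:R\subset P\subsetneq F\},\qquad D=2^{d+2},\qquad\eps=\frac{\alpha}{8(d+2)}.
\]
Let $f^{(\nu)}$ be $f1_F$ with $f$ replaced by its average on each $P\in\Ss$ with $\gamma_F(P)=\nu$. For $\nu\ge1$,
\begin{equation}\label{eq:stopped}
f^{(\nu)}=\ave{f}_F1_F+\sum_{\gamma_F(R)<\nu}\Delta_Rf,\qquad |f^{(\nu)}|\le D^\nu\ave{u}_F.
\end{equation}
The same holds for $g$ and for $v$, with $\ave{v}_F$ on the right.

Fix a measurable $\rho:\R^d\to[0,\infty]$ and write $g_Q=g1_{\{\rho<\ell(Q)\}}$. This linearizes the maximal truncation.

\subsection{Slow cubes}

\begin{lemma}\label{lem:slow}
Fix $F\in\Ss$. For $Q\in\Cs(F)$ and $\tau\in\{1,2,\dots\}^4$, let $\Rs_{Q,\tau}$ and $\Rs'_{Q,\tau}$ be families of subcubes of $Q$. Suppose that, for all $R\in\Rs_{Q,\tau}$ and $R'\in\Rs'_{Q,\tau}$, the number $I=\max\{[Q:R],[Q:R']\}$ satisfies
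\[
\max_l\tau_l\le I+1,\qquad\gamma_F(R)\le\eps I,\qquad\gamma_F(R')\le\eps I.
\]
Then
\[
\sum_\tau\Big|\sum_{Q\in\Cs(F)}\Big\langle T_Q\sum_{R\in\Rs_{Q,\tau}}\Delta_Rf,\sum_{R'\in\Rs'_{Q,\tau}}\Delta_{R'}g_Q\Big\rangle\Big|\lesssim\frac{u(F)v(F)}{|F|}.
\]
\end{lemma}

\begin{proof}
Fix $\tau,i,i'$ and keep only the cubes with $[Q:R]=i$ and $[Q:R']=i'$. Let $I=\max\{i,i'\}$ and $\nu=\lfloor\eps I\rfloor+1$. The resulting sum is $\sum_Q\int h_Qg_Q$, where $h_Q=\sum_{R'}\Delta_{R'}T_Q\sum_R\Delta_Rf$. Each $R$ occurs for only one $Q$, so Lemma \ref{lem:TQ} and \eqref{eq:stopped} give
\[
\sum_Q\|h_Q\|_2^2\lesssim2^{-2\alpha I}D^{2\nu}\ave{u}_F^2|F|.
\]
Ordered by scale, the $h_Q$ are the differences of a martingale. Let $H$ be its maximal function, so that $|\sum_Qh_Qg_Q|\le Hv$. Since $\gamma_F(R')<\nu$, the function $H$ is constant on each $P\in\Ss$ with $\gamma_F(P)=\nu$. By Doob's inequality,
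\[
\int Hv=\int Hv^{(\nu)}\le D^\nu\ave{v}_F|F|^{1/2}\|H\|_2\lesssim2^{-3\alpha I/4}\frac{u(F)v(F)}{|F|}.
\]
For each $I$, at most $O((I+1)^5)$ triples $(\tau,i,i')$ contribute. Sum over $I$.
\end{proof}

\subsection{Fast cubes}
For $Q\in\Cs(F)$, call a cube $R\subset Q$ \emph{fast for} $Q$ if $\gamma_F(R)>\eps[Q:R]$. Let $V_Q$ be the union of these cubes.

\begin{lemma}\label{lem:fast}
For every cube $Q_0$,
\[
\sum_{Q\subset Q_0}1_{V_Q}\lesssim\sum_{P\in\Ss,\ P\subsetneq Q_0}1_P.
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $\mu$ be the counting measure of the set
\[
\{[Q_0:P]:x\in P\in\Ss,\ P\subsetneq Q_0\}\subset\R.
\]
Suppose that $x\in R$, with $R$ fast for $Q$, and put $k=[Q_0:Q]$ and $h=[Q:R]\ge1$. The cubes counted by $\gamma_F(R)$ lie strictly inside $Q$, so $\mu((k,k+h])>\eps h$. Hence the one-dimensional maximal function of $\mu$ exceeds $\eps$ on $(k,k+1]$. By its weak $(1,1)$ inequality, there are at most $2\eps^{-1}\mu(\R)$ such $k$.
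\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $u=|f|$ and $v=|g|$. We have to bound $\sum_Q\ave{T_Qf,g_Q}$. On $Q$, write $f=\ave{f}_Q+f^\flat+f^\sharp$, where $f^\sharp=\sum_R(f-\ave{f}_R)1_R$ is summed over the maximal fast cubes for $Q$. Then $f^\flat$ is the sum of $\Delta_Rf$ over the $R\subset Q$ that lie in no fast cube. Moreover,
\[
\|f^\sharp\|_1\le2u(V_Q),\qquad\|f^\flat\|_1\le4u(Q).
\]
Split $g_Q$ in the same way. The kernel bound for $T_Q$ gives
\[
|\ave{T_Qf,g_Q}-\ave{T_Qf^\flat,g_Q^\flat}|\lesssim\ave{v}_Qu(V_Q)+\ave{u}_Qv(V_Q).
\]
By Lemma \ref{lem:slow}, the terms $\ave{T_Qf^\flat,g_Q^\flat}$ contribute $O(\sum_{F\in\Ss}u(F)v(F)/|F|)$, which is $O(\int Mu\,Mv)$ by sparseness.

For $\lambda>0$, apply Lemma \ref{lem:fast} in the maximal cubes $Q_0$ with $\ave{v}_{Q_0}>\lambda$. This gives
\[
\sum_{Q:\ \ave{v}_Q>\lambda}1_{V_Q}\lesssim\sum_{P\in\Ss:\ \inf_PMv>\lambda}1_P.
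\]
Integrating with respect to $d\lambda$ and $u\,dx$, and using sparseness again, we get
\[
\sum_Q\ave{v}_Qu(V_Q)\lesssim\sum_{P\in\Ss}|P|\ave{u}_P\inf_PMv\le2\int Mu\,Mv.
\]
The remaining term is symmetric.
\end{proof}

\section{Weighted estimates}\label{sec:weights}

In this section the kernels are those of \eqref{eq:Kk}, normalized as above, and $\alpha=1$, $\rho=0$.

\subsection{A finer domination}
Homogeneity enters through the following form of Seeger's estimate \cite{Seeger}, whose use in sparse domination is due to \cite{CCDO}. We prove it in the Appendix. Write $L^{(s)}$ for the $s$th dyadic ancestor of $L$.

\begin{lemma}\label{lem:Seeger}
Let $s\ge1$, and let $L$ range over finitely many disjoint cubes with $L^{(s)}\subset F$. If $\beta_L$ is supported in $L$, has mean zero, and $\|\beta_L\|_1\le|L|$, then
\[
\Big\|\sum_LT_{L^{(s)}}\beta_L\Big\|_1+\Big\|\sum_LT^t_{L^{(s)}}\beta_L\Big\|_1\lesssim2^{-s/4}|F|.
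\]
\end{lemma}

Let $W_F(r)$ be the union of the cubes $R\subset F$ with $\gamma_F(R)\ge r$, so that $|W_F(r)|\le2^{-r}|F|$. If $Q\in\Cs(F)$ and $x\in Q$ lies in a child $L$ of $F$, put $s_Q(x)=[Q:L]$. Let $Z_Q$ be the set of pairs $(x,y)\in Q\times Q$, both lying in children of $F$, such that for some $J\ge\max\{s_Q(x),s_Q(y)\}$:
\begin{enumerate}
\item[(i)] $x\in V_Q\cap W_F(\eps J)$;
\item[(ii)] $y$ lies in a cube $R\subset Q$ with $[Q:R]\le J$ and $\gamma_F(R)\ge\eps s_Q(x)$.
\end{enumerate}
Define
\[
\Lambda_F(u,v)=\sum_{Q\in\Cs(F)}\frac1{|Q|}\iint_{Z_Q}u(x)v(y)\,dx\,dy.
\]

\begin{lemma}\label{lem:domination}
For every $F\in\Ss$,
\[
\Big|\sum_{Q\in\Cs(F)}\ave{T_Qf,g}\Big|\lesssim\frac{u(F)v(F)}{|F|}+\Lambda_F(u,v)+\Lambda_F(v,u).
\]
\end{lemma}

\begin{proof}
Let $f_s$ be the sum of $(f-\ave{f}_L)1_L$ over the children $L\subset Q$ with $[Q:L]=s$. Split $f_s=f_s^{<\nu}+f_s^{\ge\nu}$, according to the value of $\gamma_F(R)$ in its expansion into the $\Delta_Rf$. Then $\sum_sf_s^{<\nu}=f^{(\nu)}-f^{(1)}$ on $Q$. Use the same notation for $g$, and let $\nu(s)=\lceil\eps s\rceil$. Inclusion and exclusion gives
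\begin{align*}
\ave{T_Qf,g}={}&\ave{T_Qf^{(1)},g^{(1)}}-\sum_{s,t}\ave{T_Qf_s^{<\nu(t)},g_t^{<\nu(s)}}\\
&+\sum_s\ave{T_Qf_s,g^{(\nu(s))}}+\sum_t\ave{T_Qf^{(\nu(t))},g_t}+\sum_{s,t}\ave{T_Qf_s^{\ge\nu(t)},g_t^{\ge\nu(s)}}.
\end{align*}
After summation in $Q$, the first two terms are covered by Lemma \ref{lem:slow}, the second with $\tau=(s,t,1,1)$. By Lemma \ref{lem:Seeger} and \eqref{eq:stopped}, the next two are at most a multiple of
\[
\frac{u(F)v(F)}{|F|}\sum_s2^{-s/4}D^{\nu(s)}\lesssim\frac{u(F)v(F)}{|F|}.
\]

In the last term, $f_s^{\ge\nu(t)}$ is a sum of functions $(f-\ave{f}_P)1_P$ over stopping cubes $P$ with $\gamma_F(P)=\nu(t)$. Let $h$ be the part with $[Q:P]=j$, and let $G$ be the union of these $P$. Define $h'$ and $G'$ in the same way from $g_t^{\ge\nu(s)}$ and an integer $j'$, and put $J=\max\{j,j'\}$.

Inside each $P$, select the maximal cubes $R$ with $\gamma_F(R)>\eps\max\{J,[Q:R]\}$, and let $V\subset G$ be their union. As before, this splits $h=h^\flat+h^\sharp$ with $\|h^\sharp\|_1\le2u(V)$ and $\|h^\flat\|_1\le4u(G)$. Do the same for $h'$, obtaining $V'\subset G'$. The terms $\ave{T_Qh^\flat,h'^\flat}$ are covered by Lemma \ref{lem:slow} with $\tau=(s,t,j,j')$, because here $I\ge J$. What remains of $\ave{T_Qh,h'}$ is at most a multiple of
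\[
|Q|^{-1}\big(u(V)v(G')+v(V')u(G)\big).
\]
Both $V\times G'$ and $V'\times G$ lie in $Z_Q$. For fixed $Q$, the sets $G\times G'$ with different $(s,t,j,j')$ are disjoint, and the claim follows.
\end{proof}

For $S\le N$, define two subsets of the union of the children of $F$. Let $U_F^S$ be the set of points lying in $V_Q$ for at least $S$ cubes $Q\in\Cs(F)$. Let $Y_F^{S,N}$ be the union of the cubes $R$ with $\gamma_F(R)\ge\eps S$ that lie in a child $L$ with $[F:L]\ge S$ and $[L:R]\le N$. For $F_0\in\Ss$, with sums over $F\in\Ss$, $F\subset F_0$, we have
\begin{align}
\sum_F1_{U_F^S}&\lesssim S^{-1}\sum_F1_F,\label{eq:countU}\\
\sum_F1_{Y_F^{S,N}}&\lesssim\min\{1,N/S^2\}\sum_F1_F.\label{eq:countY}
\end{align}
The first estimate follows from Lemma \ref{lem:fast}. For the second, fix $y$. To each $F$ with $y\in Y_F^{S,N}$, attach $k=[F_0:L]$, where $L\ni y$ is its child. These numbers are $S$-separated, and each $[k,k+N]$ contains at least $\eps S$ of the numbers $[F_0:P]$, $y\in P\in\Ss$. Any number lies in at most $2N/S$ of these intervals, so double counting gives the factor $N/S^2$. The factor $1$ is trivial.

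\begin{lemma}\label{lem:para}
Let $U,Y$ be subsets of the union of the children of $F$, and put $\lambda=u(U)/u(F)$ and $\mu=v(Y)/v(F)$. For $0<\kappa<1$,
\[
\sum_{Q\in\Cs(F)}\frac1{|Q|}\iint_{\substack{(U\cap Q)\times(Y\cap Q)\\ \min\{s_Q(x),s_Q(y)\}<2S}}u(x)v(y)\,dx\,dy\lesssim S\min\{\lambda,\mu\}^\kappa\frac{u(F)v(F)}{|F|}.
\]
\end{lemma}

\begin{proof}
Normalize $|F|=u(F)=v(F)=1$. By symmetry it suffices to treat $s_Q(x)=s$ for one fixed $s$, without the factor $S$. The numbers $c_Q=u(U\cap\{s_Q=s\})$ have sum at most $\lambda$ and satisfy $\sum_{Q\subset Q_0}c_Q\le D|Q_0|$. The function $\bar v=\sum_L\ave{v1_Y}_L1_L$ is bounded by $D$ and has integral $\mu$. By H\"older's inequality and the Carleson embedding theorem, $\sum_Qc_Q\ave{\bar v}_Q\lesssim\lambda^{1/q'}\mu^{1/q}$ for every $1<q<\infty$. Choose $q$ so that the smaller of $\lambda,\mu$ has exponent $\kappa$.
\end{proof}

\subsection{Sparse operators}
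We need the usual mixed bound with Carleson constants in place of the $A_\infty$ constants. The argument is the standard one; see \cite{Hyt,HLi}.

\begin{lemma}\label{lem:sparse}
Let $\Fs$ be sparse, and suppose that for all $R\in\Fs$,
\[
\sum_{F\in\Fs,\,F\subset R}w(F)\le c_ww(R),\qquad\sum_{F\in\Fs,\,F\subset R}\sigma(F)\le c_\sigma\sigma(R).
\]
Then $h\mapsto\mathcal A_{\Fs}(h\sigma)$ maps $L^p(\sigma)$ into $L^{p,\infty}(w)$ with norm $\lesssim[w,\sigma]_{A_p}^{1/p}c_w^{1/p'}$, and into $L^p(w)$ with norm $\lesssim[w,\sigma]_{A_p}^{1/p}(c_w^{1/p'}+c_\sigma^{1/p})$.
\end{lemma}

\begin{proof}
We may take $\Fs$ finite. Put
\[
\mathfrak T=\sup_{R\in\Fs}\sigma(R)^{-1/p}\Big\|\sum_{F\subset R}\ave{\sigma}_F1_F\Big\|_{L^p(w)},
\]
and let $\mathfrak T'$ be the same quantity with $(\sigma,w,p')$ in place of $(w,\sigma,p)$. By the testing theorem of \cite{LSU}, the weak norm is $\lesssim\mathfrak T'$ and the strong norm is $\lesssim\mathfrak T+\mathfrak T'$. By \cite[Proposition 2.2]{COV},
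\[
\Big\|\sum_{F\subset R}\ave{\sigma}_F1_F\Big\|_{L^p(w)}^p\lesssim\sum_{F\subset R}\ave{\sigma}_Fw(F)\Big(\frac1{w(F)}\sum_{F'\subset F}\ave{\sigma}_{F'}\ave{w}_{F'}|F'|\Big)^{p-1}.
\]
In the inner sum, bound $\ave{\sigma}_{F'}\ave{w}_{F'}$ by $[w,\sigma]_{A_p}^{p'-1}\ave{w}_{F'}^{2-p'}$ if $p\ge2$, and by $[w,\sigma]_{A_p}\ave{\sigma}_{F'}^{2-p}$ if $p\le2$. Sparseness and Kolmogorov's inequality give $\sum_{F'\subset F}\ave{h}_{F'}^\theta|F'|\lesssim\ave{h}_F^\theta|F|$ for $h\ge0$ and $0\le\theta<1$. In both cases the right side above is $\lesssim[w,\sigma]_{A_p}\sum_{F\subset R}\sigma(F)$. Thus $\mathfrak T\lesssim[w,\sigma]_{A_p}^{1/p}c_\sigma^{1/p}$, and symmetrically $\mathfrak T'\lesssim[w,\sigma]_{A_p}^{1/p}c_w^{1/p'}$.
\end{proof}

Every sparse family has $c_w\lesssim a$ and $c_\sigma\lesssim b$. This settles the smooth part of \eqref{eq:average} for Theorem \ref{thm:weights}.

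\subsection{Proof of Theorem \ref{thm:weights}}
Normalize $\|f\|_{L^p(\sigma^{1-p})}=1$. By duality we test against $g$ with $g/w$ in the unit ball of $L^{p'}(w)$ for the strong type, and of $L^{p',1}(w)$ for the weak type. Fix $1<r_0<r<\min\{p,p'\}$. With the dyadic maximal operators $M_\sigma$ and $M_w$, put
\[
h_1=\big(M_\sigma|f/\sigma|^r\big)^{1/r},\quad h_2=\big(M_w|g/w|^r\big)^{1/r},\quad u=h_1\sigma,\quad v=h_2w.
\]
The norms of $h_1,h_2$ in the respective spaces are $O(1)$. The Coifman--Rochberg lemma gives $\sigma(R)^{-1}\int_Rh_1^{r_0}\sigma\lesssim\inf_Rh_1^{r_0}$, and likewise for $h_2$. Combine this with H\"older's inequality and the sharp reverse H\"older inequality of \cite{HPR}, which holds for $\sigma$ with exponent $1+c/b$ and for $w$ with exponent $1+c/a$. For $E\subset R$ we obtain
\begin{equation}\label{eq:Ainfty}
\frac{u(E)}{u(R)}\lesssim\Big(\frac{|E|}{|R|}\Big)^{c/b},\qquad\frac{v(E)}{v(R)}\lesssim\Big(\frac{|E|}{|R|}\Big)^{c/a},
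\end{equation}
where $c>0$ depends only on $d,p$ and may change below. In particular, for $R\in\Ss$,
\begin{equation}\label{eq:Carleson}
\sum_{F\in\Ss,\,F\subset R}u(F)\lesssim b\,u(R),\qquad\sum_{F\in\Ss,\,F\subset R}v(F)\lesssim a\,v(R).
\end{equation}

Apply Lemma \ref{lem:domination} with these $u,v$. The sum of the terms $u(F)v(F)/|F|$ is handled by Lemma \ref{lem:sparse}. We turn to $\sum_F\Lambda_F(u,v)$.

For $(x,y)\in Z_Q$, take the least admissible $J$. Let $S$ be the power of two with $S\le\min\{s_Q(x),s_Q(y)\}<2S$, and let $N$ be the least of $b,2b,4b,\dots$ with $J\le N$. Then $S\le N$ and $y\in Y_F^{S,N}\subset W_F(\eps S)$. A cube that is fast for $Q$ is also fast for each of the $s_Q(x)$ cubes $Q'$ with $L\subsetneq Q'\subset Q$, where $L\ni x$ is the child of $F$. Hence $x\in U_F^S$. If $N>b$, then also $x\in W_F(\eps N/2)$. Put
\[
\theta_F=\min\Big\{\frac{u(U_F^S)}{u(F)},\frac{v(Y_F^{S,N})}{v(F)}\Big\},
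\]
and fix $\max\{1/p,1/p'\}<\kappa<1$. Use Lemma \ref{lem:para} with exponent $(1+\kappa)/2$, together with \eqref{eq:Ainfty}. The part of $\Lambda_F(u,v)$ belonging to $(S,N)$ is then
\begin{equation}\label{eq:piece}
\lesssim S\,2^{-c(N/b+S/a)}\,\theta_F^\kappa\,\frac{u(F)v(F)}{|F|}.
\end{equation}

Let $\Fs_l=\{F\in\Ss:2^{-l-1}<\theta_F\le2^{-l}\}$, $l\ge0$. By \eqref{eq:countU} and \eqref{eq:Carleson}, for $R\in\Ss$,
\[
\sum_{F\in\Fs_l,\,F\subset R}\sigma(F)\le\frac{2^{l+1}}{\inf_Rh_1}\sum_{F\in\Ss,\,F\subset R}u(U_F^S)\lesssim\frac{2^lb}{S}\frac{u(R)}{\inf_Rh_1}\lesssim\frac{2^lb}{S}\sigma(R).
\]
So $\Fs_l$ has $c_\sigma\lesssim2^lb/S$. In the same way, \eqref{eq:countY} gives $c_w\lesssim2^la\min\{1,N/S^2\}$. We apply Lemma \ref{lem:sparse} to each $\Fs_l$ and sum in $l$, which is possible by the choice of $\kappa$. Then \eqref{eq:piece} bounds $\sum_F\Lambda_F(u,v)$ by a multiple of $[w,\sigma]_{A_p}^{1/p}$ times
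\[
\sum_{S\le N}2^{-c(N/b+S/a)}\Big(a^{1/p'}S\min\{1,N/S^2\}^{1/p'}+b^{1/p}S^{1/p'}\Big),
\]
where the second term is absent for the weak type.

Since $S\le N$, the exponential factor is at most $2^{-c'(N/b+S/m)}$. The function $\psi(S)=S\min\{1,b/S^2\}^{1/p'}$ consists of two powers of $S$, with exponents $1$ and $1-2/p'$, and the latter is nonzero because $p\ne2$. Therefore $\sum_S\psi(S)2^{-c'S/m}\lesssim\Gamma_p(a,b)$. Also $S\min\{1,N/S^2\}^{1/p'}\le(N/b)\psi(S)$. The whole sum is thus
\[
\lesssim a^{1/p'}\Gamma_p(a,b)+b^{1/p}m^{1/p'}.
\]
Exchanging the roles of the two functions bounds $\sum_F\Lambda_F(v,u)$ in the same way, with
\[
a^{1/p'}m^{1/p}+b^{1/p}\Gamma_{p'}(b,a),
\]
and again the second term is absent for the weak type. As $m^{1/p}\le\Gamma_p(a,b)$ and $m^{1/p'}\le\Gamma_{p'}(b,a)$, the theorem follows. \qed

\section{An example and some questions}

The kernel below has one sign in all directions joining two finite sets of points, an idea related to Honz\'ik's counterexamples (see \cite{HL}). The spaces are of Herz type.

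\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{The kernel.} Let $e=(\frac12,\dots,\frac12)$. Let $E_N\subset\Sp^{d-1}$ be the union of the caps of radius $10\cdot2^{-4N}$ centred at $(z+e)'$, where $z\in\Z^d$ and $|z|\le2^{N+1}$. Then $|E_N|\lesssim2^{Nd-4N(d-1)}\le2^{-2N}$. Choose $N_0$ so that $E=\bigcup_{N\ge N_0}E_N$ covers at most half of the sphere, and set
\[
\Omega=1_E-|E|/|\Sp^{d-1}|.
\]
Thus $\Omega\ge\frac12$ on $E$.

\textbf{The space.} Fix $N\ge N_0$. For $z\in\Z^d$, partition the cell $C_z=z+[-\frac14,\frac34)^d$ into the following pieces:
\begin{itemize}
\item $G_{z,i}=B(z,2^{-i})\setminus B(z,2^{-i-1})$ for $3\le i<4N$, and $G_{z,4N}=B(z,2^{-4N})$;
\item $H_{z,i}=G_{z,i}+e$ for $3\le i\le4N$;
\item the remainder $O_z$.
\end{itemize}
With $h_A=(\fint_A|h|^2)^{1/2}$, define
\[
\|h\|_z=\frac1N\sum_i|G_{z,i}|\,h_{G_{z,i}}+\max_ih_{H_{z,i}}+N^{-1/2}h_{O_z},\qquad\|h\|_X^2=\sum_z\|h\|_z^2.
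\]
The norm of $X'$ is comparable to $N$ times the same norm with $G$ and $H$ exchanged. By this symmetry, it suffices to estimate $M$ on $X$.

Let $\mu(z)=\int_{C_z}|h|\lesssim N\|h\|_z$, and let $\mathcal M$ be the maximal operator on $\Z^d$. For $x$ in a piece $A\subset C_z$, let $A^*$ be the union of $A$ and the pieces touching it. Sorting the cubes containing $x$ by size, we find
\[
Mh(x)\lesssim M(h1_{A^*})(x)+\mathcal M\mu(z)+J_A.
\]
Here $J_{O_z}=0$, $J_{G_{z,i}}=\max_{3\le k\le i}\fint_{B(z,2^{-k})}|h|$, and $J_{H_{z,i}}$ is the same expression with centre $z+e$. We estimate the three terms in turn.

Touching pieces have comparable measure, so $(M(h1_{A^*}))_A\lesssim\sum_{A'\subset A^*}h_{A'}$. Their coefficients in the norm are comparable, except among $G_{z,3}$, $H_{z,3}$ and the sets $O_z$, where they lie between $c/N$ and $1$. So the first term contributes $O(N\|h\|_X)$.

Since $\|1\|_z\lesssim1$, the second term contributes $O(\|\mu\|_{\ell^2})=O(N\|h\|_X)$.

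Finally, $J_{H_{z,i}}\le\|h\|_z$ and $|G_{z,i}|J_{G_{z,i}}\lesssim\mu(z)\lesssim N\|h\|_z$. The third term therefore has the same bound, and $\|M\|_{X\to X}\lesssim N$.

\textbf{The test function.} Let $f=\sum_{|z|\le2^N}|G_{z,4N}|^{-1}1_{G_{z,4N}}$, so that $\|f\|_X\approx2^{Nd/2}/N$. If $|z|\le2^{N-1}$ and $y\in H_{z,4N}$, then $(y-x)'\in E_N$ for every $x\in\supp f$. Hence
\[
T_\Omega f(y)\gtrsim\sum_{|\zeta|\le2^N}|z+e-\zeta|^{-d}\gtrsim N.
\]
It follows that $\|T_\Omega f\|_X\gtrsim N2^{Nd/2}\approx N^2\|f\|_X$.
\end{proof}

In particular, the product in Corollary \ref{cor:X} cannot be replaced by the sum of the two norms. Neither factor can be given a smaller power, as the Riesz transforms on $L^p$ show for $p\to1$ and $p\to\infty$. Two questions are not settled here. We have not shown that the product is attained for every prescribed pair of norms of very different sizes. We also have no lower bounds matching Theorem \ref{thm:weights} in all the parameters $[w,\sigma]_{A_p}$, $a$ and $b$.

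\appendix
\section{An $L^2$ form of Seeger's estimate}

The argument is that of \cite{Seeger}, with the error terms measured in $L^2$.

\begin{lemma}\label{lem:conv}
Let $H(z)=\Omega(z')\psi(z)$, where $|\Omega|\le1$ and $\psi$ is supported in $\{1/32\le|z|\le1/8\}$ with $\|\psi\|_{C^d}\le1$. Put $H_k=2^{-kd}H(2^{-k}\cdot)$. With $\beta_L$ as in Lemma \ref{lem:Seeger}, let $B_k=\sum_{\ell(L)=2^{k-s}}\beta_L$. Then
\[
\Big\|\sum_kH_k*B_k\Big\|_2\lesssim2^{-s/4}\Big(\sum_L|L|\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\delta=2^{-s/2}$. Partition the sphere into sets lying within distance $\delta$ of the points $e_\nu$ of a maximal $\delta$-separated set. Split $H=\sum_\nu H^\nu$ accordingly, and let $G_\nu=\sum_kH_k^\nu*B_k$.

For $k'\le k$, the function $|H_k^\nu(-\cdot)|*|H_{k'}^\nu|$ is $O(2^{-kd}\delta^{d-1})$. It is supported in a box, independent of $k'$, with one side $O(2^k)$ and the others $O(\delta2^k)$. The cubes $L$ with $\ell(L)\le2^{k-s}$ that meet a translate of this box have total measure $O(2^{kd}\delta^{d-1})$. Expanding the square, we get
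\[
\|G_\nu\|_2^2\lesssim\delta^{2(d-1)}\sum_L|L|.
\]
There are $O(\delta^{1-d})$ indices $\nu$, and each $\xi\ne0$ lies in $O(\delta^{2-d})$ of the sets $\Sigma_\nu=\{|\xi\cdot e_\nu|\le2\delta|\xi|\}$. Therefore $\|\sum_\nu1_{\Sigma_\nu}\widehat G_\nu\|_2^2\lesssim\delta\sum_L|L|$.

The remaining part is $\sum_k\omega(2^k\xi)\widehat B_k(\xi)$, where $\omega=\sum_\nu1_{\Sigma_\nu^c}\widehat{H^\nu}$. Radial integration by parts gives $|\omega(\xi)|\lesssim\min\{1,(\delta|\xi|)^{-d}\}$. Take $\eta\in C_c^\infty$ with $|\widehat\eta|\ge1$ on the unit ball, and let $\eta_l=2^{-ld}\eta(2^{-l}\cdot)$.

If $i\le s$, cancellation and disjointness give
\[
\|B_k*\eta_{k-i}\|_\infty\lesssim2^{i-s},\qquad\|B_k*\eta_{k-i}\|_1\lesssim2^{i-s}\|B_k\|_1.
\]
If $i>s$, the corresponding bounds are $2^{d(i-s)}$ and $\|B_k\|_1$. For fixed $i\in\Z$, the shells $2^{i-1}<2^k|\xi|\le2^i$ are disjoint in $k$. Hence the $L^2$ norm of the remaining part is at most a multiple of $(\sum_L|L|)^{1/2}$ times
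\[
\sum_{i\le s}\min\{1,2^{-d(i-s/2)}\}2^{i-s}+\sum_{i>s}2^{-d(i-s/2)}2^{d(i-s)/2}\lesssim2^{-s/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Seeger}]
Let $Q=L^{(s)}$ have side $2^k$, and let $x_L$ be the centre of $L$. Since $\phi_Q$ and $K_k*\phi_Q$ are smooth at scale $2^k$, and $\beta_L$ has mean zero, we have
\[
T_Q\beta_L=\phi_Q(x_L)\,K_k*\beta_L,\qquad T_Q^t\beta_L=\big(K_k(-\cdot)\,\phi_Q(x_L+\cdot)\big)*\beta_L,
\]
up to errors of $L^1$ norm $O(2^{-s}|L|)$. Lemma \ref{lem:conv} and the Cauchy--Schwarz inequality on $F$ settle the first sum.

For the second, expand $\phi$ in a Fourier series on $[-\frac12,\frac32]^d$. On the support of $K_k(-\cdot)$, this gives
\[
\phi_Q(x_L+z)=\sum_{l\in\Z^d}c_l\,\zeta_{l,L}\,e^{i\pi l\cdot z/2^k},
\]
with $|\zeta_{l,L}|=1$ and rapidly decreasing $c_l$. Apply Lemma \ref{lem:conv} to the functions $\zeta_{l,L}\beta_L$, at a cost $O((1+|l|)^d)$, and sum in $l$.
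\end{proof}

\end{document}
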